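\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Landau's theorem and character values]{Landau's theorem, conjugacy classes and character values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of two theorems of \c{C}{\i}narc{\i}, Keller, Mar\'oti and Simion. For a finite group $G$ and a prime $p$, write $k_p(G)$ for the number of classes of nontrivial $p$-elements and $k_{p'}(G)$ for the number of $p$-regular classes. The first theorem bounds $|G|$ in terms of $\max_p k_p(G)$. The second says that, with one exception, if $p$ divides $|G|$ then $k_p(G)\geq a$ and $k_{p'}(G)\geq b$ for some factorization $p-1=ab$, and it determines the cases of equality. Both proofs rest on a classical lemma of Blichfeldt, Burnside and Brauer on the values of a faithful character.
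\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, and $k(G)$ denotes the number of conjugacy classes of a group $G$. Landau \cite{Landau} showed that $|G|$ is bounded in terms of $k(G)$. H\'ethelyi and K\"ulshammer \cite{HK05} showed that it is enough to count the classes of elements of prime power order. For simple groups, Giudici, Morgan and Praeger \cite{GMP} found that the classes belonging to a single, suitably chosen prime already suffice.

For a prime $p$, let $k_p(G)$ count the classes of nontrivial $p$-elements of $G$, and put $n(G)=\max_p k_p(G)$. The first result that we reprove is due to \c{C}{\i}narc{\i}, Keller, Mar\'oti and Simion \cite[Theorem 1.1]{CKMS}.

\begin{theorem}\label{landau}
All finite groups $G$ satisfy $n(G)\geq f(|G|)$, for a suitable function $f$ that tends to infinity.
\end{theorem}

The proof in \cite{CKMS} uses the structure theory of solvable linear groups with few orbits. Apart from the theorem on simple groups, which both proofs quote, we need only elementary character theory and Chebyshev's bound for the number of primes.

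The second result concerns bounds in terms of a prime divisor $p$ of $|G|$. The inequality $k(G)\geq 2\sqrt{p-1}$ is due to H\'ethelyi and K\"ulshammer \cite{HK00} for solvable groups and to Mar\'oti \cite{Maroti} in general. Its analogue for blocks is the subject of a recent preprint of Fan \cite{Fan}. Let $k_{p'}(G)$ be the number of classes of elements of order prime to $p$. Hung and Mar\'oti \cite{HM} proved that $k_p(G)+k_{p'}(G)\geq 2\sqrt{p-1}$, and Hung, Sambale and Tiep \cite{HST} found the sharp lower bound for $k_{p'}(G)$ when $k_p(G)\leq 2$. The general form of these results is \cite[Theorem 1.2]{CKMS}, and its proof is our main concern.

\begin{theorem}\label{main}
Let the prime $p$ divide the order of the finite group $G$, and suppose that $(G,p)\neq(C_{11}^2\rtimes\SL(2,5),11)$. Then there are positive integers $a$ and $b$ with
\[
ab=p-1,\qquad k_p(G)\geq a,\qquad k_{p'}(G)\geq b.
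\]
Both inequalities are equalities precisely when $G=C_p\rtimes C_b$ with $C_G(C_p)=C_p$.
\end{theorem}

The difficult case is that of an irreducible $p'$-subgroup $H$ of $\GL(d,p)$ acting on its natural module. It occupies Sections 6--11 of \cite{CKMS}. The argument there treats the primes below $47$ one at a time, runs through the quasisimple groups, analyses tensor decompositions and metacyclic sections, and ends with many numerical cases, some of them done by computer.

Our argument is the following. A counterexample has $k(H)<p/2$ and $|H|>2p^{d-1}$. The natural character of $H$ takes at most $k(H)$ values, so Blichfeldt's lemma gives $|H|\leq(2d)^{k(H)-1}$. Hence
\[
d<k(H)<p/2 .
\]
In this range, Jordan's theorem on complex linear groups, with the constants found by Collins \cite{Collins}, is strong enough to contradict the lower bound on $|H|$. The abelian normal subgroup in Jordan's theorem is controlled by the Burnside--Brauer theorem. We do not examine the normal structure of primitive groups, and all the arithmetic can be done by hand.

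Our reduction to linear groups and our treatment of non-$p$-solvable groups follow \cite{CKMS}. So do the estimate of $|H|$ by counting orbits and the use of tables of groups with few classes. The results that we quote from \cite{GMP,HM,HST,VL} are quoted in \cite{CKMS} too, and no result proved in \cite{CKMS} is assumed. The main additional input is Collins's theorem, which involves neither $p$ nor class numbers. Several of the quoted results depend on the classification of finite simple groups, and some on machine computation. The decomposition used in Section~6 is standard in work on Jordan's theorem; see \cite{CollinsJordan} and \cite[Section 3]{YYZ}. Fan \cite[Section 2]{Fan} also applies Collins's theorem to coprime linear groups, to bound quasisimple factors of small degree within a structural analysis.

Section 2 contains the lemma on character values and the proof of Theorem~\ref{landau}. Section 3 gives three lemmas on class numbers. In Section 4 we show that a minimal counterexample to Theorem \ref{main} is an affine group. In Section 5 we restrict its parameters in three steps, and in Section 6 we complete the proof.

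\section{Proof of Theorem \ref{landau}}

We begin with the lemma on which both proofs depend. Part (i) goes back to Blichfeldt \cite{Blichfeldt} (see also \cite{CK}), and part (ii) is the Burnside--Brauer theorem \cite[Theorem 4.3]{Isaacs}. We include the classical proof.

\begin{lemma}\label{values}
Let $\chi$ be a faithful complex character of degree $d$ of a group $X$, taking at most $s$ values on $X\setminus\{1\}$. Then
\begin{itemize}
\item[(i)] $|X|\leq(2d)^s$, and
\item[(ii)] every irreducible character of $X$ occurs in one of $\chi^0,\chi^1,\ldots,\chi^s$.
\end{itemize}
\end{lemma}

\begin{proof}
The values $\alpha$ of $\chi$ on $X\setminus\{1\}$ are algebraic integers different from $d$, and they are permuted by Galois automorphisms. So $\theta=\prod_\alpha(\chi-\alpha)$ is a polynomial in $\chi$ of degree at most $s$ with integer coefficients. It vanishes off the identity, and $0<|\theta(1)|\leq(2d)^s$. Hence $[\theta,\psi]=\theta(1)\psi(1)/|X|$ is a nonzero integer for every irreducible character $\psi$. This gives (ii), and $\psi=1_X$ gives (i).
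\end{proof}

If $H$ is a $p'$-subgroup of $\GL(d,p)$, then the Brauer character of the natural module is a faithful ordinary character of degree $d$; see \cite[Theorem 15.13]{Isaacs}. We may thus regard $H$ as a subgroup of $\GL(d,\mathbb C)$ as well.

\begin{lemma}\label{quotient}
If $N$ is normal in $G$, then $k_p(G/N)\leq k_p(G)$ and $k_{p'}(G/N)\leq k_{p'}(G)$. If $N\neq1$, at least one of these inequalities is strict.
\end{lemma}

\begin{proof}
The $p$-elements and $p'$-elements of $G/N$ lift to elements of the same kind. An element of prime order in $N$ gives a further class.
\end{proof}

For simple groups we quote \cite[Theorem 1.1]{GMP}.

\begin{theorem}[Giudici, Morgan, Praeger]\label{gmp}
Let $S$ be a nonabelian simple group. If, for every prime $\ell$, the group $\Aut(S)$ has at most $n$ orbits on the nontrivial $\ell$-elements of $S$, then $|S|$ is bounded in terms of $n$.
\end{theorem}

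The next lemma replaces the theory of solvable linear groups.

\begin{lemma}\label{primebound}
Let $H$ be a $p'$-subgroup of $\GL(d,p)$ with $n(H)\leq n$ and with at most $n$ orbits on the nonzero vectors. Then $p\leq 2nC^{2n^2}$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
View $H$ in $\GL(d,\mathbb C)$, and put $x=2nd$. Let $\ell$ be a prime divisor of $|H|$. Each primitive $\ell$th root of unity is an eigenvalue of some element of order $\ell$, and these elements form at most $n$ classes. So $\ell\leq nd+1\leq x$. By Lemma \ref{values}(i), a Sylow $\ell$-subgroup of $H$ has order at most $(2d)^n\leq x^n$.

By Chebyshev's estimate, the number $\pi(x)$ of primes up to $x$ satisfies $x^{\pi(x)}\leq C^x$ for an absolute constant $C$. Therefore $|H|\leq x^{n\pi(x)}\leq C^{2n^2d}$. Since $p^d\leq n|H|+1\leq 2n|H|$, the lemma follows on taking $d$th roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{landau}]
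Put $n=n(G)$; here ``bounded'' means bounded in terms of $n$. It suffices to show that $|G|$ is bounded, for then $f(x)=\min\{n(X):|X|\geq x\}$ tends to infinity. By Lemma \ref{quotient}, every quotient $X$ of $G$ has $n(X)\leq n$. Fix a chief series $G=G_0>G_1>\cdots>G_h=1$.

Consider a nonabelian factor $G_{i-1}/G_i\cong S^t$, with $S$ simple. Elements of $S^t$ with different numbers of nontrivial coordinates are not conjugate in $G/G_i$. Applied to elements of one prime order, this gives $t\leq n$. Two elements of one simple factor that are conjugate in $G/G_i$ are conjugate under $\Aut(S)$. So $|S^t|$ is bounded, by Theorem \ref{gmp}.

Let $p$ be a prime divisor of $|G|$, and let $V=G_{i-1}/G_i$ be the first factor of order divisible by $p$. If $V$ is nonabelian, then $p$ is bounded by the previous paragraph. If $V$ is abelian, then $G/C_G(V)$ is a quotient of the $p'$-group $G/G_{i-1}$, and $p$ is bounded by Lemma \ref{primebound}.

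Whenever $p$ divides $|G_{i-1}/G_i|$, the normal subset $G_{i-1}\setminus G_i$ contains a $p$-element. Hence each prime divides the orders of at most $n$ factors, and $h$ is bounded. Finally, an abelian factor $G_{i-1}/G_i$ has order at most $1+n|G:G_{i-1}|$. Induction on $i$ now shows that $|G|$ is bounded.
\end{proof}

\section{Three lemmas}

The rest of the paper proves Theorem \ref{main}. The first lemma is well known; see \cite{Gallagher}.

\begin{lemma}\label{index}
If $Y\leq X$, then $k(Y)\leq|X:Y|\,k(X)$ and $|Y|/k(Y)\leq|X|/k(X)$.
\end{lemma}

We count the Klein four-group among the dihedral groups.

\begin{lemma}\label{two}
Let $K$ be a finite subgroup of $\GL(2,F)$, where $F$ is a field of characteristic different from $2$, and let $Z$ be its group of scalars. If $K/Z$ is dihedral, $A_4$, $S_4$ or $A_5$, then $k(K)/|Z|$ is at least $5/2$, $7/2$, $4$ or $9/2$, respectively.
\end{lemma}

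\begin{proof}
Suppose that $g\in K$ is conjugate to $\lambda g$ with $1\neq\lambda\in Z$. Comparing determinants and traces gives $\lambda=-1$ and $\operatorname{tr}g=0$, so $gZ$ is an involution. Hence at least $|Z|/2$ classes of $K$ lie above each class of involutions of $K/Z$, and $|Z|$ classes lie above every other class. Adding up gives the stated bounds.
\end{proof}

\begin{lemma}\label{abelian}
Let $A$ be an abelian normal subgroup of a group $H$, and put $k=k(H)$. Suppose that $A$ has a faithful $H$-invariant character of degree $t$, and that $|H:C_H(A)|\leq t!$. If $p$ is a prime and $2\leq t<k<p/2$, then $t!\,|A|\leq2p^{t-1}$.
\end{lemma}

\begin{proof}
Suppose first that $(t+3)^2\leq4p$. Each class of $H$ inside $A$ has at most $t!$ elements, so $|A|\leq t!\,k$. The inequality of arithmetic and geometric means, applied to $3,4,\ldots,t$, gives $t!\leq2((t+3)/2)^{t-2}$. Thus $t!\,|A|\leq4kp^{t-2}\leq2p^{t-1}$.

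Now suppose that $4p<(t+3)^2$. We have $(t+3)^2\leq32(4/3)^{t-2}$, directly for $t=2,3,4$ and then by induction, as $(8/7)^2<4/3$. So $(3/4)^{t-2}<8/p$. The given character is a sum of $t$ linear characters and takes at most $k-1$ values on $A\setminus\{1\}$. By Lemma \ref{values}(ii), every linear character of $A$ is a monomial of degree at most $k-1$ in these $t$ characters. Hence $|A|\leq\binom{k+t-1}{t}$. Now $k(k+1)<p^2/4$, and the numbers $k+2,\ldots,k+t-1$, if there are any, have mean $k+(t+1)/2<3p/4$. Therefore
\[
t!\,|A|\leq k(k+1)\cdots(k+t-1)\leq\frac{p^2}{4}\Big(\frac{3p}{4}\Big)^{t-2}<2p^{t-1}.\qedhere
\]
\end{proof}

\section{Non-$p$-solvable groups}

Fix a prime $p$. Call a group $G$ \emph{good} if there is a factorization $p-1=ab$ into positive integers such that $k_p(G)\geq a$ and $k_{p'}(G)\geq b$, with at least one inequality strict. A good group has $k_p(G)k_{p'}(G)>p-1$, so no factorization gives two equalities. On the other hand, for $b\mid p-1$ let $F_b=C_p\rtimes C_b$, with $C_b$ acting faithfully. Then $k_p(F_b)=(p-1)/b$ and $k_{p'}(F_b)=b$.

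Write $E$ for the Frobenius group $C_{11}^2\rtimes\SL(2,5)$. Theorem \ref{main} amounts to the following statement: \emph{a group of order divisible by $p$ is good, or is one of the groups $F_b$, or is $E$ with $p=11$.}

We quote three results. Parts (i) and (ii) below are \cite[Theorems 1.1 and 6.2]{HST}. Part (iii) follows from \cite[Theorem 2.1(iii) and Table 1]{HM}.

\begin{theorem}[Hung, Sambale, Tiep; Hung, Mar\'oti]\label{quoted}
Let $X$ be a group and $S$ a nonabelian simple group, both of order divisible by $p$.
\begin{itemize}
\item[(i)] If $k_p(X)=1$, then $k_{p'}(X)\geq p$, or $X\cong F_{p-1}$, or $p=11$ and $X\cong E$.
\item[(ii)] If $S\leq X\leq\Aut(S)$, the Sylow $p$-subgroups of $S$ are not cyclic, and $p\nmid|X:S|$, then $k_{p'}(X)\geq p$.
\item[(iii)] The group $\Aut(S)$ has at least $\sqrt{p-1}$ orbits on the $p'$-elements of $S$.
\end{itemize}
\end{theorem}

From now on, $G$ is a counterexample of least order to the italicized statement. By Theorem \ref{quoted}(i), we have $k_p(G)\geq2$.

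\begin{proposition}\label{reduction}
The group $G$ has a unique minimal normal subgroup $V$, and $V$ is an elementary abelian Sylow $p$-subgroup of $G$.
\end{proposition}

\begin{proof}
Let $V$ be any minimal normal subgroup, and suppose that $p$ divides $|G/V|$. If $G/V$ is good or is some $F_b$, then $G$ is good by Lemma \ref{quotient}. Otherwise $p=11$ and $G/V\cong E$. Then $k_{p'}(G)\geq k(\SL(2,5))=9$, and the factorization $10=2\cdot5$ shows that $G$ is good. Thus every minimal normal subgroup contains all $p$-elements of $G$, and so $V$ is unique.

It remains to exclude the case $V=S^t$ with $S$ nonabelian simple. Here $k_p(G)\geq2$ and $k_{p'}(G)\geq2$, so $p\geq5$. Let $w$ be the number of $\Aut(S)$-orbits on the $p'$-elements of $S$. Conjugation in $G$ preserves the multiset of $\Aut(S)$-orbits of the coordinates of an element of $S^t$. If $t\geq2$, then Theorem \ref{quoted}(iii) gives $k_{p'}(G)\geq w(w+1)/2>(p-1)/2$, and $G$ is good.

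So $t=1$ and $S\leq G\leq\Aut(S)$. By Theorem \ref{quoted}(ii), a Sylow $p$-subgroup $P$ of $G$ is cyclic. The number $e=|N_G(P):C_G(P)|$ divides $p-1$, and $k_p(G)\geq(p-1)/e$ because $N_G(P)$ controls fusion in $P$. By the theory of cyclic blocks \cite{Dade}, the principal block of $G$ has exactly $e$ irreducible Brauer characters. Since $p\geq5$, the simple group $S$ has a $p$-block of defect zero \cite[Corollary 2]{GO}, and a block of $G$ covering it is not principal. Hence $k_{p'}(G)>e$, and again $G$ is good.
\end{proof}

\section{Three steps}

Write $|V|=p^d$ and $H=G/V$. By the Schur--Zassenhaus theorem, $G=V\rtimes H$. The subgroup $C_H(V)$ is normal in $G$ and hence trivial. So $H$ is an irreducible $p'$-subgroup of $\GL(d,p)$. As $G$ is not one of the groups $F_b$, we have $d\geq2$. In particular $|H|>2$, so that $k:=k(H)\geq3$. Note that $k\leq k_{p'}(G)$, and that $r:=k_p(G)$ is the number of orbits of $H$ on $V\setminus\{0\}$.

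Let $b$ be the largest divisor of $p-1$ that is smaller than $k$, and put $a=(p-1)/b$. Since $G$ is not good,
\begin{equation}\label{orbits}
2\leq r\leq a-1.
\end{equation}
Thus $a\geq3$, the prime $p$ is odd, and $2\leq b<(p-1)/2$. The choice of $b$ now gives
\begin{equation}\label{classes}
k\leq(p-1)/2.
\end{equation}
Counting vectors, we have $r|H|\geq p^d-1\geq abp^{d-1}$, so
\begin{equation}\label{lower}
|H|\geq\frac{a}{a-1}\,bp^{d-1}>2p^{d-1}.
\end{equation}

\medskip

{\it Step 1. We have $d\geq3$.}

\medskip

Suppose that $d=2$, and let $Z$ be the group of scalars in $H$. The $p'$-subgroup $H/Z$ of $\PGL(2,p)\leq\PSL(2,p^2)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$ \cite[II.8.27]{Huppert}.

Let $U$ be any of the $p+1$ lines of $V$. Its stabilizer $H_U$ induces on $U$ a group of order $e$ dividing $p-1$, and $U\setminus\{0\}$ meets $(p-1)/e$ orbits of $H$. By \eqref{orbits} we have $e>b$, and so
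\[
|H_U|\geq e\geq k.
\]
Since $H_U\neq H$, the group $H$ is not abelian, and $H/Z$ is not cyclic. By Maschke's theorem $H_U$ is diagonalizable. So $H_U/Z$ is cyclic, of order at least $k/|Z|$.

If $H/Z$ is dihedral, then $|H_U/Z|\geq3$ by Lemma \ref{two}. So all the groups $H_U$ lie in the preimage of the cyclic subgroup of index $2$. This preimage is abelian, and its nonscalar elements all have the same two eigenlines over $\overline{\mathbb F}_p$. This gives $p+1\leq2$, which is absurd.

In the other cases $|H_U/Z|\geq4$ by Lemma \ref{two}. Each of $A_4$, $S_4$ and $A_5$ has at most six cyclic subgroups of order at least $4$, and each such subgroup fixes at most two lines. Hence $p\leq11$. None of the three groups has a faithful character of degree $2$, so $|Z|\geq2$, and Lemma \ref{two} gives $k\geq7$. This contradicts \eqref{classes}.

\medskip

{\it Step 2. We have $d<k$.}

\medskip

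The function $\log(2x)/(x-1)$ decreases for $x>1$. If $d\geq k$, then Lemma \ref{values}(i) and \eqref{classes} give
\[
|H|\leq(2d)^{k-1}\leq(2k)^{d-1}<p^{d-1},
\]
contrary to \eqref{lower}.

\medskip

{\it Step 3. We have $k\geq7$ and $p\geq17$. If $d\geq4$, then $k\geq12$ and $p\geq29$.}

\medskip

By the tables in \cite{VL}, a group with at most $6$, $9$ or $11$ classes has order at most $168$, $2520$ or $20160$, respectively, with the single exception of $\Sz(8)$. That group has $11$ classes and no faithful character of degree below $14$ \cite{Atlas}, so $H\not\cong\Sz(8)$ by Step 2.

We use \eqref{classes} and \eqref{lower} alternately. Steps 1 and 2 give $k\geq4$, so $p\geq11$ and $|H|>2\cdot11^2>168$. Hence $k\geq7$ and $p\geq17$. If $d\geq4$, then $|H|>2\cdot17^3>2520$, so $k\geq10$ and $p\geq23$. Then $|H|>2\cdot23^3>20160$, so $k\geq12$ and $p\geq29$.

\section{Proof of Theorem \ref{main}}

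We use Jordan's theorem for primitive groups in the form of \cite[Theorem A]{Collins}.

\begin{theorem}[Collins]\label{collins}
Let $K$ be a finite primitive subgroup of $\GL(m,\mathbb C)$. Then $|K:Z(K)|\leq(m+1)!$, except in the following degrees, where the bound is as shown.
\[
\begin{array}{c|cccccccc}
m&2&3&4,5&6&7&8&9&12\\ \hline
&60&360&25920&6531840&1451520&348364800&4199040&448345497600
\end{array}
\]
\end{theorem}

For $m\geq5$, all we need from the table is that its entries are less than $24^{m-1}$.

\medskip

{\bf Setup.} We keep the notation of Section 5 and view $H$ in $\GL(d,\mathbb C)$, with character $\chi$. Since $V$ is irreducible over $\mathbb F_p$, the irreducible constituents of $\chi$ are Galois conjugate; see \cite[Theorems 9.21 and 15.13]{Isaacs}. Write one of them as $\theta^H$, where $\theta$ is a primitive character of a subgroup $L$, and put $m=\theta(1)$. The other constituents are induced from Galois conjugates of $\theta$. Thus
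\[
\mathbb C^d=W_1\oplus\cdots\oplus W_t,\qquad d=mt,
\]
where $H$ permutes the $W_i$, not necessarily transitively, and the stabilizer of $W_i$ induces on it a primitive group $K_i\cong L/\ker\theta$ of degree $m$. Put $c=|K_i:Z(K_i)|$.

Let $B$ be the kernel of the action of $H$ on $\{W_1,\ldots,W_t\}$. Let $A$ consist of the elements of $B$ that act as a scalar on each $W_i$. Then $A$ is normal in $H$ and central in $B$, the group $B$ embeds in $K_1\times\cdots\times K_t$, and
\begin{equation}\label{upper}
|H:B|\leq t!,\qquad |B:A|\leq c^t.
\end{equation}
By Step 2 and \eqref{classes}, we have $mt<k<p/2$.

\medskip

{\bf Case (1): $m=2$.} Here $t\geq2$ by Step 1, and $p>4t$. The group $K_i/Z(K_i)$ is $A_4$, $S_4$ or $A_5$, so $|K_i|/k(K_i)\leq16$ by Lemma \ref{two}. Lemma \ref{index} gives $|B|\leq16^tk(B)\leq16^t\,t!\,k$. Since $t!\leq2t^{t-2}$ and $p\geq17$, we obtain
\[
|H|\leq16^t(t!)^2k\leq4k\cdot16^2\cdot(4t)^{2t-4}<2p\cdot p^2\cdot p^{2t-4}=2p^{d-1}.
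\]
This contradicts \eqref{lower}.

\medskip

{\bf Case (2): $m\neq2$.} We claim that
\begin{equation}\label{torus}
t!\,|A|\leq bp^{t-1}.
\end{equation}
If $t\geq2$, this follows from Lemma \ref{abelian}, because $b\geq2$ and $\chi|_A/m$ is a faithful $H$-invariant character of $A$ of degree $t$. If $t=1$, then $V$ is absolutely irreducible and $A=Z(H)$ acts on it by scalars from $\mathbb F_p$. So $|A|$ divides $p-1$, and $|A|<k$ as $H$ is not abelian. Hence $|A|\leq b$, as claimed.

By \eqref{upper} and \eqref{torus}, we have $|H|\leq bc^tp^{t-1}$. Comparing this with \eqref{lower} gives
\begin{equation}\label{final}
\Big(\frac{c}{p^{m-1}}\Big)^t\geq\frac{a}{a-1}.
\end{equation}
In particular $c>p^{m-1}$. As $c=1$ when $m=1$, we have $m\geq3$. Since $p>2m$, we have $(m+1)!=6\prod_{j=4}^{m+1}j<p^{m-1}$. Also $p\geq17$, and $p\geq29$ if $m\geq4$, by Step 3. Theorem \ref{collins} therefore leaves only $(m,p)=(3,17)$ and $(m,p)=(4,29)$.

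In the first case, Step 3 and \eqref{classes} give $t=1$ and $7\leq k\leq8$, so $b=4$. In the second, they give $12\leq k\leq14$, so $b=7$ and $t\leq3$. In both cases $a=4$. But
\[
\frac{360}{17^2}<\frac43
\qquad\text{and}\qquad
\Big(\frac{25920}{29^3}\Big)^3<\Big(\frac{11}{10}\Big)^3<\frac43,
\]
contrary to \eqref{final}. So there is no counterexample, and Theorem \ref{main} is proved. \qed

\end{document}
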